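\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\FF{{\mathcal F}}
\def\OO{{\mathcal O}}
\def\Sel{{\rm Sel}}
\def\Gal{{\rm Gal}}
\def\Res{{\rm Res}}
\def\disc{{\rm disc}}
\def\Vol{{\rm Vol}}
\def\rk{{\rm rank}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\title{Average number of rational points in large families of curves of fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{SW}, Shankar and Wang showed that the proportion of monic even hyperelliptic curves with only two rational points tends to $1$ as the genus grows. One expects more: in every fixed genus at least $2$, hyperelliptic or not, $100\%$ of curves should have only their obvious points. We prove unconditional results of this kind for families defined by relatively few conditions.

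For every $d\geq10$, we give linear systems of plane curves of degree $d$, of codimension $6d-10$, in which the proportion of curves of height at most $X$ with a rational point is asymptotic to $\gamma/X$. This is the rate suggested by the heuristic of Poonen and Voloch. We obtain density zero, with a power saving, in codimension $3d-1$, and for $k$-gonal curves in codimension $4k$. In these families, $100\%$ of the locally soluble curves violate the Hasse principle. Finally, we show that $100\%$ of the curves in a Zariski dense part of the family of Shankar and Wang have exactly two rational points, for every genus $g\geq6$. For $g\geq43$ we find the exact order of the average number of further non-Weierstrass points.
\end{abstract}
\tableofcontents

\section{Introduction}

In \cite{SW}, Arul Shankar and Xiaoheng Wang studied the curves
\begin{equation}\label{eq:monic}
C_f:\quad y^2=f(x)=x^{2g+2}+c_2x^{2g}+\cdots+c_{2g+2},
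\end{equation}
where $f\in\Z[x]$ is separable. Each has two rational points at infinity. They ordered these curves by a power of $H(f)=\max|c_k|^{1/k}$, and proved the following.

\begin{theorem}{\rm (\cite{SW})}\label{thm:SW}
Fix $g\geq2$. The $2$-Selmer groups of the Jacobians of the curves $C_f$ have average size at most $6$. The curves with exactly two rational points have lower density $1-O(g2^{-g})$.
\end{theorem}

Their work builds on that of Bhargava and Gross \cite{BG} and of Poonen and Stoll \cite{PS2} in odd degree. Bhargava \cite{Bh} treated hyperelliptic curves with no marked point. These results have two limitations. In any fixed genus they leave a positive proportion of curves undecided, although the curves with an unexpected point should have density $0$. They also depend on a parameterization of Selmer elements by orbits, and none is known for general plane curves of large degree or general trigonal curves of large genus.

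For plane curves, the expected answer is part of a conjecture of Poonen and Voloch \cite{PV}: if $d\geq4$, then $0\%$ of plane curves of degree $d$ have a rational point. Their heuristic suggests that the proportion up to height $X$ has order $1/X$. The Fano case of their conjecture has been settled \cite{BLS,BZ}, but the case of general type is open. The difficulty is that no useful bound is known for the height of a rational point. Density zero in fixed genus has recently been proved, with a logarithmic saving, for the quadratic twists of a single hyperelliptic curve by Barcau and Turcas \cite{BT}.

Here we treat families of plane curves that retain all but $O(d)$ of the roughly $d^2/2$ available parameters. Fix integral binary cubic forms $D_1(x,z)$ and $D_2(y,z)$, and let $D=D_1D_2$. Fix also a primitive integral linear form $\ell(x,y,z)$ such that the line $\ell=0$ meets $D=0$ in six distinct points. Let $V_d$ be the lattice of forms
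\begin{equation}\label{eq:Vd}
F=a\,\ell^d+D\cdot G,
\end{equation}
where $a\in\Z$ and $G$ is an arbitrary integral ternary form of degree $d-6$. It has codimension $6d-10$ among forms of degree $d$. The height of $F$ is the largest absolute value of $a$ and the coefficients of $G$. We call a rational point of the curve $F=0$ {\it unexpected} if it is not one of the six base points $\ell=D=0$. If $D_1$ and $D_2$ are irreducible, as in
$$a(x-y)^d+(x^3-2z^3)(y^3-3z^3)\,G(x,y,z)=0,$$
then every rational point is unexpected. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $d\geq10$. There is a constant $\gamma>0$ such that, among the smooth curves in $V_d$ of height at most $X$, the proportion having an unexpected rational point is
$$\frac{\gamma}{X}\Bigl(1+O\bigl(X^{-\frac{d-9}{d-3}}\bigr)\Bigr).$$
The average number of unexpected rational points satisfies the same formula.
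\end{theorem}

The constant $\gamma$ is the one the heuristic predicts: a convergent sum, over the rational points $P$ off $D=0$, of the densities of the lattices of forms vanishing at $P$.

Fewer conditions are needed if we ask only for an upper bound. Given a primitive irreducible binary cubic form $c(x,z)$, let $V'_d$ be the lattice of forms
\begin{equation}\label{eq:Vd'}
F=a\,y^d+c(x,z)\,G(x,y,z),\qquad \deg G=d-3.
\end{equation}
It has codimension $3d-1$. Given a primitive irreducible binary quartic form $c(x,z)$, let $V_{n,k}$ be the lattice of forms of bidegree $(n,k)$ on $\P^1\times\P^1$ of the shape
\begin{equation}\label{eq:Vnk}
F=a_0(x,z)\,u^k+c(x,z)\sum_{j=1}^k a_j(x,z)\,u^{k-j}v^j .
\end{equation}
Its smooth members have genus $(n-1)(k-1)$ and are covers of the line of degree $k$. Its codimension is $4k$, whatever the genus. Heights are again defined using the free coefficients.

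\begin{theorem}\label{thm:gonal}
Let $V$ be either $V'_d$ with $d\geq7$, or $V_{n,k}$ with $n\geq8$ and $k\geq3$. The average number of rational points on the smooth curves in $V$ of height at most $X$ is $O_\epsilon(X^{-1/2+\epsilon})$.
\end{theorem}

Local obstructions do not explain these results. We show in Proposition \ref{prop:local} that a positive proportion of the curves are everywhere locally soluble, and so obtain:

\begin{corollary}\label{cor:hasse}
Let $V$ be as in Theorem \ref{thm:gonal}, or let $V=V_d$ with $d\geq10$ and $D_1,D_2$ irreducible. A positive proportion of the smooth curves in $V$ have points over every completion of $\Q$, and $100\%$ of these violate the Hasse principle.
\end{corollary}

We also return to the curves \eqref{eq:monic}. Let $\FF_g$ be the set of those $f$ having a monic factor of degree $6$ in $\Z[x]$. The factor is allowed to vary, so $\FF_g$ is Zariski dense in the family of \cite{SW}.

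\begin{theorem}\label{thm:hyper}
Let $f$ range over the elements of $\FF_g$ with $H(f)\leq X$.
\begin{itemize}
\item[{\rm (a)}] If $g\geq6$, then $C_f$ has exactly two rational points for all but a proportion $O_\epsilon(X^{-5}+X^{-(2g-10)/7+\epsilon})$ of these $f$.
\item[{\rm (b)}] If $g\geq43$, then the average number of rational solutions of $y^2=f(x)$ with $y\neq0$ has exact order $X^{-g}\log X$.
\end{itemize}
\end{theorem}

We do not prove the conjectures for the family of all plane curves or of all curves \eqref{eq:monic}. Our families are thin subsets of those, and the proofs use their special shape.

The argument needs no information about the Jacobians of the curves being counted, and it gives no bound on the heights of their points. Each curve maps to $\P^1$ with several multiple fibres. A rational point therefore gives a point of a hyperbolic orbifold line, integral away from the primes dividing a resultant $R(F)$. Finiteness for such points is due to Darmon and Granville \cite{DG}; see \cite{CSS,BLySm} for other uses of multiple fibres in limiting rational points.

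The key observation is that $R(F)$ depends on only a few coefficients of $F$. We cut the family into slices on which $R(F)$ is constant. By the uniform Mordell conjecture, now a theorem, all the curves in a slice take their rational points from one list of $O(X^\epsilon)$ candidates. It then remains to bound the number of curves through a given candidate, uniformly in its height. For Theorem \ref{thm:hyper}, this last step uses an idea of Bombieri, Granville and Pintz \cite{BGP}, and the candidates are counted using Theorem \ref{thm:SW}.

In Section \ref{sec:uniform}, we derive two consequences of the uniform Mordell conjecture. In Section \ref{sec:orbifold}, we relate our curves to orbifold lines. We count points of small and of large height in Section \ref{sec:count}, and deduce Theorems \ref{thm:main} and \ref{thm:gonal} and Corollary \ref{cor:hasse} in Section \ref{sec:proof}. Section \ref{sec:hyper} proves Theorem \ref{thm:hyper}.

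Implied constants may depend on the family and on $\epsilon$. We write $\omega(R)$ for the number of primes dividing $R$, and use that $C^{\omega(R)}\ll|R|^\epsilon$ for fixed $C$. The height $h(P)$ of a rational point of projective space is the largest absolute value of its coprime integer coordinates.

\section{Uniform bounds}\label{sec:uniform}

Mazur's uniform form of the Mordell conjecture was proved by Dimitrov, Gao and Habegger \cite{DGH} and K\"uhne \cite{Ku}, building on Vojta's method. We use the following consequence of the explicit version due to Yu, Yuan and Zhou.

\begin{theorem}{\rm (\cite[Theorem 1.3]{YYZ})}\label{thm:YYZ}
Let $Y$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a number field $K$, with Jacobian $J$. Then $\#Y(K)\leq10^{13}g^8\,2^{\rk J(K)}$.
\end{theorem}

\subsection{Integral points on orbifold lines}

Let $c(x,z)$ be a separable integral binary form of degree $r$, and let $q\geq2$. For a nonzero integer $R$, let $\Sigma(c,q,R)$ be the set of $(x:z)\in\P^1(\Q)$, with $x,z$ coprime integers, such that $c(x,z)\neq0$ and
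$$q\mid v_p(c(x,z))\quad\mbox{for every prime }p\nmid R.$$
The next result is a quantitative form of the theorem of Darmon and Granville, and follows their descent.

\begin{proposition}\label{prop:orbifold}
Suppose that $q$ is a prime power and $r(1-1/q)>2$. Then $\#\Sigma(c,q,R)\leq C^{1+\omega(R)}$, where $C$ depends only on $c$ and $q$.
\end{proposition}

\begin{proof}
Let $p_0$ be the prime dividing $q$. Choose a number field $K\supset\mu_q$ over which $c$ is a product of linear forms $\lambda_1,\ldots,\lambda_r$. Let $Y\to\P^1$ be the cover obtained by adjoining the $q$th roots of all the $\lambda_i/\lambda_r$. It is geometrically connected of degree $q^{r-1}$, has ramification index $q$ above each root of $c$, and is unramified elsewhere. Hence
$$2g(Y)-2=q^{r-1}\bigl(r(1-1/q)-2\bigr)>0.$$
Let $J$ be the Jacobian of $Y$, and enlarge $K$ so that $J[p_0]\subset J(K)$.

Fix a finite set $S_0$ of places of $K$ containing the infinite places, the places above $p_0$, and the places of bad reduction of $J$. Take it large enough that $\OO_{S_0}$ is a principal ideal domain, the $\lambda_i$ have coefficients in $\OO_{S_0}$, and their pairwise resultants are units. Let $S$ consist of $S_0$ and the primes dividing $R$, so that $\#S\ll1+\omega(R)$.

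Let $(x:z)\in\Sigma(c,q,R)$. A prime outside $S$ divides at most one of the $\lambda_i(x,z)$, and does so to an order divisible by $q$. Thus $\lambda_i(x,z)$ is a $q$th power times some $\eta_i\in\OO_S^\times$. It follows that $(x:z)$ lifts to $Y(K')$, where $K'=K(\eta_1^{1/q},\ldots,\eta_r^{1/q})$. Since $\OO_S^\times/\OO_S^{\times q}$ has order $q^{\#S}$, at most $q^{r\#S}$ fields $K'$ occur. By Theorem \ref{thm:YYZ}, it suffices to prove that $\rk J(K')\ll\#S$ for each of them.

Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified outside $S$. The field $K'$ corresponds to a normal subgroup $\Gamma'$ whose index divides $q^r$. The module $\F_{p_0}[\Gamma/\Gamma']$ has only trivial composition factors, because $\Gamma/\Gamma'$ is a $p_0$-group. Shapiro's lemma and Kummer theory therefore give
$$\dim H^1(\Gamma',\F_{p_0})\leq q^r\dim H^1(\Gamma,\F_{p_0})=q^r\,\#S.$$
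Finally, $J(K')/p_0J(K')$ embeds in $H^1(\Gamma',J[p_0])\simeq H^1(\Gamma',\F_{p_0})^{2g(Y)}$.
\end{proof}

\subsection{Square values of linear functions}

Bombieri, Granville and Pintz \cite{BGP} bounded the number of squares in an arithmetic progression by noting that several nearby squares give a point on a curve with small coefficients. In Section \ref{sec:hyper} we will need a version in several variables. It is important that the bound does not depend on the coefficients of the function.

\begin{proposition}\label{prop:squares}
Let $B=\prod_{j=1}^N[-L_j,L_j]$ with all $L_j\geq1$, and let $M$ be a positive integer. Let $\phi:\Z^N\to\Q$ be an affine function whose linear part $\phi_0$ takes at least $M^6$ distinct nonzero values on $\Z^N\cap M^{-1}B$. Then the set $T$ of $t\in\Z^N\cap B$ for which $\phi(t)$ is a nonzero square satisfies $\#T\ll_N\Vol(B)/M$.
\end{proposition}

\begin{proof}
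Choose a set $W$ of $M^6$ vectors in $\Z^N\cap M^{-1}B$ on which $\phi_0$ is injective and nonzero. Call $(t,w)\in T\times W$ {\it crowded} if there are integers $1\leq i_1<\cdots<i_5\leq M$ with every $t+i_jw\in T$. In that case $\xi=\phi_0(w)/\phi(t)$ is the first coordinate of a rational point on the genus $2$ curve
$$y^2=(1+i_1\xi)\cdots(1+i_5\xi).$$
The Jacobian of this curve has all its $2$-torsion rational, and has good reduction away from the primes dividing $R=2\prod_j i_j\prod_{j<j'}(i_j-i_{j'})$. By $2$-descent its rank is $O(\omega(R))$. So the curve has $O(M^{1/2})$ rational points, by Theorem \ref{thm:YYZ}. Since $t$ and $\xi$ determine $w$, each $t$ lies in $O(M^{11/2})$ crowded pairs.

Now fix $w$, and let $T_w$ be the set of $t\in T$ for which $(t,w)$ is not crowded. A progression $\{t'+iw:0\leq i\leq M\}$ contains at most five elements of $T_w$, since the first of six would be crowded. Each $t\in T_w$ lies in $M+1$ such progressions, all with $t'\in2B$. Hence $\#T_w\ll\Vol(B)/M$. Counting all pairs gives
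$$M^6\,\#T\ll M^{11/2}\,\#T+M^5\,\Vol(B).$$
This proves the claim for large $M$. For bounded $M$ it is trivial.
\end{proof}

\section{Interpretation using orbifold lines}\label{sec:orbifold}

Until the end of Section \ref{sec:proof}, let $V$ be one of the families in Theorems \ref{thm:main} and \ref{thm:gonal}. Its base locus is the finite set $\ell=D=0$, or $y=c=0$, or $u=c=0$. A member is smooth at a base point exactly when $G$ (or $a_k$, in the third case) is nonzero there. By Bertini's theorem, the general member is smooth.

We attach to $V$ a sublattice $\Lambda$ and a polynomial $R:V\to\Z$:
$$
\begin{array}{lll}
V_d:&\Lambda=\{a=0,\ \ell\mid G\},&R(F)=a\,\disc(D|_\ell)\,\Res(D|_\ell,G|_\ell);\\[.05in]
V'_d:&\Lambda=\{a=0,\ c\mid G(x,0,z)\},&R(F)=a\,\Res(c,G(x,0,z));\\[.05in]
V_{n,k}:&\Lambda=\{c\mid a_0,\ c\mid a_k\},&R(F)=\Res(c,a_0a_k).
\end{array}
$$
Here $D|_\ell$ and $G|_\ell$ are the binary forms obtained from a fixed basis of $\ker(\ell:\Z^3\to\Z)$. We call a coset of $\Lambda$ a {\it slice}. In each case $R$ is constant on slices. If $F$ is smooth, then it is geometrically irreducible and smooth at the base points, so $R(F)\neq0$.

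For the plane families, fix a prime power $q\geq4$ dividing $d$; one exists because $d\geq7$. For $V_{n,k}$, fix a prime power $q\geq3$ dividing $k$. Proposition \ref{prop:orbifold} then applies to each of $D_1$, $D_2$ and $c$.

\begin{proposition}\label{prop:map}
Let $F\in V$ be smooth, and let $P$ be a rational point of $F=0$ which is not a base point.
\begin{itemize}
\item[{\rm (1)}] If $V=V_d$ and $P=(x:y:z)$, then $(x:z)\in\Sigma(D_1,q,R(F))$ and $(y:z)\in\Sigma(D_2,q,R(F))$.
\item[{\rm (2)}] If $V=V'_d$ or $V_{n,k}$, then the projection $(x:z)$ of $P$ lies in $\Sigma(c,q,R(F))$.
\end{itemize}
\end{proposition}

\begin{proof}
Take coprime integer coordinates, and let $p\nmid R(F)$.

In case (1) we have $D(P)\neq0$, since $a\neq0$ and $P$ is not a base point. Suppose that $p\mid D_1(x,z)$. By \eqref{eq:Vd}, $p\mid\ell(P)$, so $P$ reduces to a root of $D|_\ell$. This root is simple. Hence $p\nmid D_2(y,z)$, and $p$ does not divide both $x$ and $z$. Also $p\nmid G(P)$, since $p$ does not divide the resultant. Therefore
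$$v_p(D_1(x,z))=d\,v_p(\ell(P)).$$
The argument shows too that every prime factor of $\gcd(x,z)$ divides $R(F)$. This proves the claim for $(x:z)$, and the claim for $(y:z)$ is symmetric.

For $V'_d$, the point $(0:1:0)$ is not on the curve and $c$ has no rational root, so $c(x,z)\neq0$. If $p\mid c(x,z)$, then $p\mid y$. Hence $p\nmid\gcd(x,z)$ and $p\nmid G(P)$, and so $v_p(c(x,z))=d\,v_p(y)$.

For $V_{n,k}$, if $p\mid c(x,z)$, then $a_0(x,z)$ and $a_k(x,z)$ are units at $p$. Hence $p\mid u$ and $p\nmid v$. The sum in \eqref{eq:Vnk} is then a unit, so $v_p(c(x,z))=k\,v_p(u)$.
\end{proof}

\section{Point counting}\label{sec:count}

\subsection{Outline of the count}

Let $\nu$ and $\rho$ be the ranks of $V$ and $\Lambda$, and let $V(X)$ be the set of elements of height at most $X$. There are $O(X^{\nu-\rho})$ slices meeting $V(X)$. Each contains $O(X^\rho)$ elements of height $O(X)$, and on each we have $|R|\leq X^{O(1)}$. By Propositions \ref{prop:orbifold} and \ref{prop:map}, the projections of the non-base rational points of all the smooth curves in such a slice lie in a single set of size $O(X^\epsilon)$.

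For $V_d$, the two projections determine a point off the line $z=0$, and passing through a given point is a linear condition. We use this for points of large height in \S\ref{sec:large}, after counting points of small height directly in \S\ref{sec:small}. For the other two families only one projection is available, and we use a sieve in \S\ref{sec:sieve}.

We record two elementary facts that will be used repeatedly.

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[{\rm (1)}] If a linear function is constant on a finite set $T$ and injective on a finite set $W$, then $\#T\cdot\#W=\#(T+W)$.
\item[{\rm (2)}] If a nonzero integer polynomial vanishes at a nonzero fraction $\alpha/\beta$ in lowest terms, then $\beta$ divides its leading coefficient and $\alpha$ divides its lowest nonzero coefficient. In particular, some coefficient has absolute value at least $h(\alpha/\beta)$.
\end{itemize}
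\end{lemma}

\begin{proof}
In (1), the value at $t+w$ determines $w$. Part (2) is the rational root test.
\end{proof}

\subsection{Points of small height}\label{sec:small}

In this subsection and the next, $V=V_d$ and $m=d-6\geq4$. Let $\Omega$ be the set of $P\in\P^2(\Q)$ with $D(P)\neq0$. The unexpected points of a smooth $F$ are exactly its points in $\Omega$. For $P\in\Omega$, let $N(P;X)$ be the number of smooth $F\in V(X)$ vanishing at $P$.

\begin{proposition}\label{prop:small}
Let $P\in\Omega$.
\begin{itemize}
\item[{\rm (1)}] If $h(P)\ll X$, then $N(P;X)\ll X^{\nu-1}h(P)^{-m}$.
\item[{\rm (2)}] Uniformly in $P$, we have $N(P;X)=\gamma_PX^{\nu-1}+O(X^{\nu-2})$, where $0<\gamma_P\ll h(P)^{-m}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $h=h(P)$. The forms $G$ of degree $m$ vanishing at $P$ are spanned over $\R$ by integral forms with coefficients $O(h)$, namely monomials times the $2\times2$ minors formed from $P$ and $(x,y,z)$. Let $j$ be an integer with $|j|\leq Xh^m$. The equation $G(P)=j$ has a real solution with coefficients at most $X$. It has an integral solution because $P$ is primitive. Subtracting an integral combination of the spanning forms, we obtain an integral solution with coefficients $O(X+h)=O(X)$.

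There are $O(X^{\nu-1})$ forms $G$ with coefficients $O(X)$. By Lemma \ref{lem:elem}(1), the number with coefficients at most $X$ and a given value at $P$ is therefore $O(X^{\nu-2}h^{-m})$. When $F(P)=0$, the value $G(P)$ is determined by $a$. Summing over $a$ proves (1).

The elements of $V$ vanishing at $P$ form a lattice $V_P$ of rank $\nu-1$, whose successive minima are at least $1$. Let $\gamma_P$ be the volume of the section of $[-1,1]^\nu$ by $V_P\otimes\R$, divided by the covolume of $V_P$. In the coordinates given by a reduced basis of $V_P$, the section of $[-X,X]^\nu$ lies in a cube of side $O(X)$. Davenport's lemma \cite{Dav} then gives $\gamma_PX^{\nu-1}+O(X^{\nu-2})$ lattice points.

The system $V_P$ contains every $DG$ with $G(P)=0$, and also a form with $a\neq0$. So its base locus consists of $P$ and the six base points of $V$, and at each of these some member is smooth. By Bertini's theorem, the singular members lie on a variety of dimension at most $\nu-2$ and bounded degree. They contribute $O(X^{\nu-2})$. The bound on $\gamma_P$ follows from (1) on letting $X\to\infty$.
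\end{proof}

\subsection{Points of large height}\label{sec:large}

A smooth $F\in V(X)$ restricts to a nonzero binary form, with coefficients $O(X)$, on each of the lines $z=0$ and $\ell=0$. Hence there is a constant $C_0\geq1$ such that its rational points on these lines have height at most $C_0X$.

\begin{proposition}\label{prop:large}
The number of pairs $(F,P)$, with $F\in V(X)$ smooth, $P\in\Omega$, $F(P)=0$ and $h(P)>C_0X$, is $O(X^{\nu-2+\epsilon})$.
\end{proposition}

\begin{proof}
Fix a slice. For any pair being counted, $P=(x:y:z)$ has $z\neq0$ and $\ell(P)\neq0$. It is thus determined by $x/z$ and $y/z$. By Propositions \ref{prop:orbifold} and \ref{prop:map}, only $O(X^\epsilon)$ points $P$ occur in the whole slice.

Fix one of them. Since $h(P)\leq h(x/z)h(y/z)$, one of the two ratios, say $x/z$, has height greater than $X^{1/2}$. Let $W\subset\Lambda$ be the set of forms
$$D\,\ell\,z^{m-4}\,(w_0z^3+w_1xz^2+w_2x^2z+w_3x^3),\qquad w_j\in\Z,\quad0\leq w_j\leq X^{1/2}.$$
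These have height $O(X)$, and there are at least $X^2$ of them. By Lemma \ref{lem:elem}(2), they take distinct values at $P$. By Lemma \ref{lem:elem}(1), the slice contains $O(X^{\rho-2})$ elements of $V(X)$ vanishing at $P$. Summing over the points $P$ and the $O(X^{\nu-\rho})$ slices gives the result.
\end{proof}

\subsection{A sieve}\label{sec:sieve}

Now let $V=V'_d$ or $V_{n,k}$. In the first case, put $k=d$. We use the large sieve in the following form \cite[Chapter 10]{Se}. Suppose that $T\subset\Z^N$ lies in a cube of side $O(X)$, and omits at least $\kappa p^N$ residue classes modulo each $p$ in a nonempty set $\mathcal P$ of primes at most $X^{1/2}$. Then
\begin{equation}\label{eq:sieve}
\#T\ll_{N,\kappa}X^N/\#\mathcal P .
\end{equation}

\begin{lemma}\label{lem:noroot}
Let $\psi\in\F_p[t]$ have degree $k\geq2$. There are at least $p(p-1)/k$ pairs $(\sigma,\tau)\in\F_p^2$ for which $\psi(t)+\sigma t+\tau$ has no root in $\F_p$.
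\end{lemma}

\begin{proof}
Let $\mu=\mu(\sigma,\tau)\leq k$ be the number of distinct roots in $\F_p$. Then $\sum\mu=p^2$ and $\sum\mu(\mu-1)=p(p-1)$. By the first identity, the number of pairs with $\mu=0$ equals $\sum_{\mu\geq1}(\mu-1)$. By the second, this is at least $p(p-1)/k$.
\end{proof}

\begin{proposition}\label{prop:sieve}
Fix a slice and a point $\xi\in\P^1(\Q)$. The number of smooth $F\in V(X)$ in the slice having a rational point with $(x:z)=\xi$ is $O(X^{\rho-1/2}\log X)$, uniformly in the slice and in $\xi$.
\end{proposition}

\begin{proof}
Since $c$ is irreducible, some element of its Galois group fixes no root. By the Chebotarev density theorem, there are $\gg X^{1/2}/\log X$ primes $p\leq X^{1/2}$ for which $c$ has no root in $\P^1(\F_p)$. For $V'_d$, the coefficient $a$ is constant on the slice, and we may assume $0<|a|\leq X$; discard the $O(\log X)$ primes dividing it. Write $\xi$ in coprime coordinates. For one of the linear forms $\lambda\in\{x,z\}$, the value $\lambda(\xi)$ is a unit at half or more of the remaining primes. Let $\mathcal P$ be the set of these primes.

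Let $\Lambda'\subset\Lambda$ be the lattice, of rank $N=2$ or $3$, spanned by
$$
\begin{array}{ll}
c^2\lambda^{d-6},\quad c\,\lambda^{d-4}y&\quad\mbox{if }V=V'_d,\\[.05in]
c^2\lambda^{n-8}v^k,\quad c\,\lambda^{n-4}uv^{k-1},\quad c\,\lambda^{n-4}u^k&\quad\mbox{if }V=V_{n,k}.
\end{array}
$$
Let $F$ run over a coset of $\Lambda'$, let $p\in\mathcal P$, and restrict $F$ modulo $p$ to the fibre over $\xi$. Both $c(\xi)$ and $\lambda(\xi)$ are units at $p$.

In the first case we get a polynomial in $y$ of degree $k$ whose two lowest coefficients vary freely. In the second we get a binary form whose coefficients of $v^k$, $uv^{k-1}$ and $u^k$ vary freely; when the last is nonzero, there is no root at $v=0$. In both cases Lemma \ref{lem:noroot} shows that the fibre has no $\F_p$-point for a proportion at least $(1-1/p)^2/k$ of the residue classes.

By \eqref{eq:sieve}, each coset of $\Lambda'$ contributes $O(X^{N-1/2}\log X)$. The slice contains $O(X^{\rho-N})$ cosets that meet $V(X)$, which completes the proof.
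\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The number of smooth and of locally soluble curves}

The singular members of $V$ lie on a hypersurface. So the number of smooth elements of $V(X)$ is
\begin{equation}\label{eq:total}
(2X)^\nu+O(X^{\nu-1}).
\end{equation}

\begin{proposition}\label{prop:local}
The smooth curves in $V$ having points over every completion of $\Q$ have positive density.
\end{proposition}

\begin{proof}
Let $p$ be large, and consider the reduction of $F$ modulo $p$. We claim that, outside the reduction of a fixed closed subset of $V$ of codimension at least $2$, it has a geometrically integral component of multiplicity one defined over $\F_p$.

Consider first the plane families. Suppose that $a\neq0$ and that $G$ is nonzero at some base point $b$. The line of $D=0$ (or $c=0$) through $b$ meets the curve only at $b$. Thus every component passes through the smooth point $b$, and the curve is geometrically integral. If $a=0$ and $G$ is geometrically irreducible, we use the component $G=0$. In the remaining cases, either $G$ vanishes at all the base points, or $a=0$ and $G$ is geometrically reducible. Both conditions have codimension at least $2$.

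For $V_{n,k}$, suppose that $a_0a_k$ is nonzero at some root of $c$. The fibre over that root meets the curve in a single point, at which the curve is smooth. So exactly one geometric component dominates the first $\P^1$, and it has multiplicity one. The remaining locus has codimension $4$. This proves the claim.

By the Weil bounds and Hensel's lemma, such a component gives a $\Q_p$-point. Among smooth curves, solubility over a given completion is a locally constant condition, so its boundary has measure $0$. Ekedahl's sieve, in the form of \cite[Lemmas 20 and 21]{PS1}, now shows that the density in question is the product of the local densities, and that these are $1-O(p^{-2})$. Each factor is positive, since the forms with a nonsingular point over a given completion form a nonempty open set.
\end{proof}

\subsection{The average number of rational points}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
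Let $N_1=\sum_{P\in\Omega}N(P;X)$ be the total number of unexpected points on the smooth curves in $V(X)$. Let $N_0$ be the number of these curves that have an unexpected point. There are $O(T^3)$ points of height at most $T$, and $m\geq4$. By Proposition \ref{prop:small}(2), the sum $\gamma'=\sum_{P\in\Omega}\gamma_P$ is therefore finite and positive, and the points of height greater than $T$ contribute $O(T^{3-m})$ to it.

Let $1\leq T\leq X$. We apply Proposition \ref{prop:small}(2) when $h(P)\leq T$, Proposition \ref{prop:small}(1) when $T<h(P)\leq C_0X$, and Proposition \ref{prop:large} to the remaining points. This gives
$$N_1=\gamma'X^{\nu-1}+O\bigl(T^3X^{\nu-2}+T^{3-m}X^{\nu-1}+X^{\nu-2+\epsilon}\bigr).$$
Two distinct points of $\Omega$ impose independent linear conditions on $G$, so $O(X^{\nu-2})$ elements of $V(X)$ vanish at both. Hence
$$N_1\geq N_0\geq\sum_{h(P)\leq T}N(P;X)-O(T^6X^{\nu-2}).$$
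Taking $T=X^{1/(m+3)}$, we find that $N_0$ and $N_1$ both equal
$$\gamma'X^{\nu-1}\Bigl(1+O\bigl(X^{-\frac{m-3}{m+3}}\bigr)\Bigr).$$
Dividing by \eqref{eq:total} proves the theorem, with $\gamma=2^{-\nu}\gamma'$. $\Box$\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{thm:gonal}:}
In each slice, Propositions \ref{prop:orbifold} and \ref{prop:map} leave $O(X^\epsilon)$ possible projections $\xi$. A smooth curve has at most $k$ points above each. By Proposition \ref{prop:sieve}, the smooth curves in $V(X)$ have in total
$$O\bigl(X^{\nu-\rho}\cdot X^\epsilon\cdot X^{\rho-1/2}\log X\bigr)$$
rational points. Now divide by \eqref{eq:total}. $\Box$\vspace{2ex}

Corollary \ref{cor:hasse} follows from these two theorems and Proposition \ref{prop:local}.

\section{Almost all monic even hyperelliptic curves with a sextic factor have two rational points}\label{sec:hyper}

Fix $g\geq6$, and put $s=2g-4$ and $k=s-6=2g-10$. We may assume that $X$ is a large integer. Write $f\in\FF_g$ as $uv$, where $u$ and $v$ are monic of degrees $6$ and $s$. Each $f$ has $O(1)$ such factorizations, so we may count pairs $(u,v)$. Since $f$ has no term in $x^{2g+1}$, the coefficient of $x^{s-1}$ in $v$ is determined by $u$.

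If $H(f)\leq X$, then the roots of $f$ are $O(X)$. The coefficients $u_j$ and $v_j$ of $x^j$ therefore satisfy $u_j\ll X^{6-j}$ and $v_j\ll X^{s-j}$. Conversely, $H(f)\leq X$ whenever the non-leading coefficients satisfy
\begin{equation}\label{eq:box}
|u_j|\leq X^{6-j}/7,\qquad|v_j|\leq X^{s-j}/7.
\end{equation}
So the number of $f\in\FF_g$ with $H(f)\leq X$ has order $X^e$, where $e=21+(2+3+\cdots+s)$.

We obtain slices by Euclidean division. Write
$$v=uQ+r,\qquad\deg r<6.$$
Then $r_j\ll X^{s-j}$. The polynomial $Q$ is monic of degree $k$, and its coefficient $Q_{k-1}$ is determined by $u$. Its other coefficients lie in the box
$$B=\prod_{j=0}^{k-2}[-CX^{k-j},CX^{k-j}],$$
for a constant $C\geq1$. For each $u$ there are $O(X^{e-21}/\Vol(B))$ choices of $r$. The resultant $R=\Res(u,v)$ is nonzero because $f$ is separable, and it depends only on $(u,r)$.

\subsection{The candidates}

Let $J_u$ be the Jacobian of the genus $2$ curve $y^2=u(x)$.

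\begin{lemma}\label{lem:cand}
For each pair $(u,r)$ there is a set $\Sigma(u,r)\subset\Q$ of size $O(X^\epsilon\,\#\Sel_2(J_u))$ containing every $\xi$ such that $f(\xi)$ is a nonzero square for some $Q$. Moreover, $\sum_u\#\Sel_2(J_u)\ll X^{21}$.
\end{lemma}

\begin{proof}
Write $\xi=\alpha/\beta$ in lowest terms. The integers $\beta^6u(\xi)$ and $\beta^sv(\xi)$ are prime to $\beta$, and their product is a nonzero square. Any prime dividing both must divide $R$. Hence $\xi$ is the first coordinate of a rational point on $\delta y^2=u(x)$, for one of the $O(X^\epsilon)$ squarefree integers $\delta$ dividing $R$.

The $2$-Selmer groups of $J_u$ and of its twist by $\delta$ both lie in $H^1(\Q,J_u[2])$. Their local conditions agree at the primes not dividing $2\delta\,\disc(u)$, and the local cohomology groups have bounded order. So the twist has rank at most
$$\dim\Sel_2(J_u)+O\bigl(\omega(2\delta\,\disc(u))\bigr).$$
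The first assertion now follows from Theorem \ref{thm:YYZ}.

For the second, the polynomial $\tilde u(x)=6^6u((x-u_5)/6)$ has the shape \eqref{eq:monic} with $g=2$, has height $O(X)$, and defines a curve isomorphic to $y^2=u(x)$. Each $\tilde u$ comes from $O(X)$ polynomials $u$. By Theorem \ref{thm:SW}, the sum of $\#\Sel_2$ over all $\tilde u$ of height $O(X)$ is $\ll\sum_{j\geq1}(X/j)^{20}\ll X^{20}$. Here the sum over $j$ accounts for the rescalings $j^6\tilde u(x/j)$ of minimal equations.
\end{proof}

Fix $(u,r)$ and $\xi\in\Sigma(u,r)$ with $u(\xi)\neq0$. Then $f(\xi)$ is an affine function of $(Q_0,\ldots,Q_{k-2})$. Its linear part is $w\mapsto u(\xi)^2w(\xi)$, where we identify a vector $w$ with the polynomial $\sum w_jx^j$. Combining Proposition \ref{prop:squares} with Lemma \ref{lem:cand}, and summing over $(u,r)$, gives the following.

\begin{proposition}\label{prop:hyperlarge}
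Let $M$ be a positive integer. Let $\Xi$ be a set of rational numbers $\xi$ such that $w(\xi)$ takes at least $M^6$ distinct nonzero values as $w$ runs over the integer points of $M^{-1}B$. Then the number of pairs $(f,\xi)\in\FF_g\times\Xi$, with $H(f)\leq X$ and $f(\xi)$ a nonzero square, is $O(X^{e+\epsilon}/M)$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{thm:hyper}(a):}
Take $M=\lfloor X^{k/7}\rfloor$. The constant polynomials $1,\ldots,M^6$ lie in $M^{-1}B$, so Proposition \ref{prop:hyperlarge} applies with $\Xi=\Q$. Thus $O(X^{e-k/7+\epsilon})$ of the curves have an affine rational point with $y\neq0$.

A rational root of $f$ is an integer of size $O(X)$. Given the root, the constant term of $u$ or of $v$ is determined by the other coefficients. So $O(X^{e-5})$ of the curves have a rational point with $y=0$. $\Box$

\subsection{The exact order}

Assume now that $g\geq43$. To prove Theorem \ref{thm:hyper}(b), we must show that the number of pairs $(f,\xi)$, with $H(f)\leq X$ and $f(\xi)$ a nonzero square, has order $X^{e-g}\log X$.

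\subsubsection*{Points with $h(\xi)>X^{15}$}

Take $M=X^{g+1}$. The integer polynomials of degree at most $g-26$ with coefficients in $[0,X^{15})$ lie in $M^{-1}B$, because $k-(g-26)-(g+1)=15$. By Lemma \ref{lem:elem}(2), they take $X^{15(g-25)}$ distinct values at $\xi$. Since $15(g-25)>6(g+1)$, Proposition \ref{prop:hyperlarge} applies. These points contribute $O(X^{e-g-1+\epsilon})$.

\subsubsection*{Points with $h(\xi)\leq X^{15}$}

Write $\xi=\alpha/\beta$ in lowest terms with $\beta>0$, and put $\lambda=\max(|\alpha|/X,\beta)$ and $t=s-15$. Let $W$ be the set of polynomials $\sum_{j=0}^tw_jx^j$ with nonnegative integer coefficients satisfying
$$
\begin{array}{lll}
w_0<X^s,&w_j<\beta\mbox{ for }1\leq j\leq t,&\quad\mbox{if }\lambda=\beta;\\[.05in]
w_t<X^{15},&w_j<|\alpha|\mbox{ for }0\leq j<t,&\quad\mbox{if }\lambda>\beta.
\end{array}
$$
In both cases $\#W=X^s\lambda^t$, and $w_j\leq X^{s-j}$ for all $j$. By Lemma \ref{lem:elem}(2), evaluation at $\xi$ is injective on $W$. By Lemma \ref{lem:elem}(1), for each $u$ the number of $v$ with a given value at $\xi$ is $O(X^{e-21-s}\lambda^{-t})$. The number of $u$ with a given value at $\xi$ is $O(X^{15})$, since the constant term is determined by the others.

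The integers $\beta^6u(\xi)$ and $\beta^sv(\xi)$ are $O((X\lambda)^6)$ and $O((X\lambda)^s)$. They are of the form $\delta y_1^2$ and $\delta y_2^2$, with the same squarefree $\delta$ and with $y_1y_2\neq0$. The number of such pairs of integers is
$$\ll\sum_{0<|\delta|\ll(X\lambda)^6}\frac{(X\lambda)^{3+s/2}}{|\delta|}\ll(X\lambda)^{g+1}\log X.$$
Multiplying the three bounds shows that $\xi$ contributes $O(X^{e-g-1}\lambda^{20-g}\log X)$. There are $O(XT^2)$ rational numbers with $\lambda\leq T$. Summing over dyadic ranges of $\lambda$ gives $O(X^{e-g}\log X)$.

\subsubsection*{The lower bound}

Let $\eta>0$ be a small constant. Choose an integer $1\leq\xi\leq\eta X$, and positive integers $A_1\leq\eta X^6$ and $A_2\leq\eta X^s$ whose product is a square. Writing $A_i=\delta y_i^2$ with $\delta\leq X$ squarefree, we see that there are $\gg X\cdot X^{g+1}\log X$ such choices.

Next choose the free non-constant coefficients of $u$ and $v$ subject to \eqref{eq:box}, in $\gg X^{e-2g-2}$ ways. Determine the constant terms by $u(\xi)=A_1$ and $v(\xi)=A_2$. If $\eta$ is small, these also satisfy \eqref{eq:box}.

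It remains to discard the inseparable $f$. For fixed $(\xi,A_1,A_2)$, the discriminant of $uv$ is a nonzero polynomial in the free coefficients. To see this, take $u=(x-\xi)^6+A_1$ and any admissible $v$. Since $v(\xi)\neq0$, the polynomial $v+\tau(x-\xi)$ is separable and prime to $u$ for all but finitely many $\tau$. Hence only a proportion $O(1/X)$ of our choices are lost.

We obtain $\gg X^{e-g}\log X$ pairs $(f,\xi)$. Dividing by $X^e$ completes the proof of Theorem \ref{thm:hyper}. $\Box$

\end{document}
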